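\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcounter{st}
\newenvironment{stm}[1]{\par\bigskip\refstepcounter{st}\noindent\textbf{(\thest)\enspace #1.}\itshape}{\par\medskip}
\newcommand{\hd}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\begin{center}
{\Large Non-uniqueness and growing modes for the scalar field\\[1mm] on stationary time machines}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Friedman and Morris proved that on almost every static wormhole spacetime with closed timelike curves, the wave equation has a smooth asymptotically regular solution for given data on past null infinity. They obtained uniqueness only for solutions that die off in time, and a strong uniqueness theorem has been expected since. We show that uniqueness fails in their class of solutions. For almost every time shift that produces closed timelike curves, there is an infinite-dimensional space of smooth solutions with no incoming radiation and rapidly decreasing outgoing radiation. The result extends to general stationary spacetimes with timelike Killing field that are flat outside a spatially compact set. A polynomial bound in time restores uniqueness for outgoing solutions.

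We also prove that a stationary spacetime with timelike Killing field, under mild conditions at infinity, carries an exponentially growing scalar mode if and only if it contains a closed timelike curve. No further symmetry is assumed. Both results rest on the fact that no achronal graph lies over a closed timelike curve.
\end{abstract}

\section{Introduction}

On a globally hyperbolic spacetime a free field is determined by its initial data. A spacetime with a closed timelike curve (CTC) has no Cauchy surface. If it is asymptotically flat, one can still prescribe the radiation coming in from past null infinity $\mathcal I^-$. Whether these data determine the field is a long-standing question, which we study for stationary spacetimes.

\hd{Wormhole time machines.} Morris, Thorne and Yurtsever \cite{MTY88} observed that a time shift between the mouths of a wormhole produces CTCs. A wave passing through a wormhole is defocused. For this reason it was argued in \cite{F90} that free fields on such spacetimes behave well.

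\hd{The Friedman--Morris theorems.} For static wormholes with time shift $\tau$ this was partly proved in \cite{FM91,FM97}. For almost every $\tau$, every datum on $\mathcal I^-$ with all derivatives in $L^2$ is attained by a smooth solution which is \emph{asymptotically regular} \cite[Proposition 1]{FM97}. This means that it has finite energy at spatial infinity and radiation fields of finite energy on $\mathcal I^\pm$. Uniqueness was shown only among solutions which in addition fall off in time at each point of space.

\hd{The uniqueness problem.} Friedman and Morris state in the abstract of \cite{FM97} that they expect stronger uniqueness theorems to hold. Bachelot \cite{B02} then obtained existence and uniqueness results for an axisymmetric family of stationary spacetimes with CTCs. In his review \cite[sec.\,IV]{F04} Friedman takes this as evidence for strong uniqueness on the wormholes. It would make $\mathcal I^-$ a generalized Cauchy surface for them.

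\hd{Growing modes.} A second line of work concerns solutions $e^{zt}f$ with $\operatorname{Re}z>0$. They were studied in \cite{B02}, and they were found for rotating cylinders \cite{PAM09}, for the Kerr interior \cite{DGR11} and recently for the Kerr--Bertotti--Robinson spacetime \cite{Z26}. These examples led to the proposal that CTCs cause such modes, see also \cite{RV15}. All of these works use an axial symmetry.

\hd{Achronal graphs.} A stationary spacetime has a CTC exactly if some loop in space has negative Fermat time \cite{GHWW08,H14}. No achronal graph lies over such a loop. We apply this obstruction to two graphs. One is the future boundary of the support of a solution. The other is a limit of level sets of positive supersolutions.

\subsection*{Results of this work}

\noindent$\bullet$\; The main result is that strong uniqueness is false, see (\ref{MAIN}), (\ref{FM}). On almost every Friedman--Morris spacetime with CTCs, the smooth asymptotically regular solutions with zero data on $\mathcal I^-$ form an infinite-dimensional space. Here ``almost every'' refers to $\tau$, as in the existence theorem. Neither staticity nor a wormhole is needed.

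\smallskip\noindent$\bullet$\; The mechanism is given in sec.\,\ref{SUP}. Any smooth compactly supported source can be cancelled, up to an arbitrarily small error on compact sets, by a field confined to a bounded region of space. The error is then radiated away by the outgoing solutions of sec.\,\ref{OUT}.

\smallskip\noindent$\bullet$\; For every time shift, an outgoing solution of at most polynomial growth in time vanishes, see (\ref{TEMP}).

\smallskip\noindent$\bullet$\; A growing mode exists if and only if there is a CTC, see (\ref{MODE}). This holds in every dimension, with no exceptional parameters, provided the Killing field is timelike and the conditions (E), (T) of sec.\,\ref{GM} are met.

\smallskip\noindent$\bullet$\; The appendix supplies two elementary facts on Lipschitz graphs.

\section{Notation and notions}

\noindent\textbf{Stationary spacetimes.} Let $(S,h)$ be a connected Riemannian $n$-manifold without boundary, $N>0$ a function and $\theta$ a real $1$-form on $S$, all smooth. The spacetime is
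\[
M=\R\times S,\qquad g=-N^2(dt+\theta)^2+h .
\]
The Killing field $\partial_t$ is timelike, but the slices $t=\text{const}$ need not be spacelike. The norm $|\cdot|$ and the bilinear product $\langle\cdot,\cdot\rangle$ refer to $h$. Put $d\mu=N\,d\mathrm{vol}_h$ and let $\dv$ be the divergence with respect to $\mu$. For $\alpha>0$, let $M_\alpha$ be the spacetime with $\alpha\theta$ in place of $\theta$.

\hd{Wave operator.} With $d$ the differential on $S$,
\[
P:=-\Box_g+V=N^{-2}\partial_t^2-(\dv-\langle\theta,\cdot\rangle\partial_t)(d-\theta\,\partial_t)+V .
\]
The potential $V$ is zero except in sec.\,\ref{GM}. The operator $P$ is formally symmetric with respect to $dt\,d\mu$. A graph $t=\varphi(x)$ is characteristic at the points where $|\theta+d\varphi|=1/N$.

\hd{Negative loops.} The \textbf{Fermat time} of a piecewise smooth curve $c$ in $S$ is
\[
\ell[c]:=\int\big(|\dot c|/N-\theta(\dot c)\big)\,ds .
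\]
A curve $(t(s),c(s))$ is future timelike if and only if $\dot t>|\dot c|/N-\theta(\dot c)$. Hence $M$ contains a CTC if and only if $S$ contains a \textbf{negative loop}, i.e., a loop with $\ell[c]<0$.

\hd{Achronal graphs.} Let $\Omega\subset S$ be open. The graph of a locally Lipschitz function $\sigma$ on $\Omega$ is called \textbf{achronal} if $|\theta+d\sigma|\le 1/N$ almost everywhere. By (\ref{A1}),
\begin{equation}\label{OBS}
\Omega\text{ carries an achronal graph}\quad\Rightarrow\quad\Omega\text{ contains no negative loop.}
\end{equation}

\hd{Flatness at infinity.} We call $M$ \textbf{flat at infinity} if $n=3$ and the complement of a compact subset of $S$ is a Euclidean region $\{r=|x|>R\}$ on which $N=1$ and $\theta=0$. One may increase $R$ at will. Put $r:=R$ on the compact subset, and
\[
I:=\{r<R+2\}\subset S .
\]
Fix a smooth function $\chi(r)$ with $\chi=0$ for $r\le R+\frac12$ and $\chi=1$ for $r\ge R+1$. Multiplication by $\chi$ transfers functions between $M$ and $\R^4$. On $\R^4$ the symbol $P$ means $\partial_t^2-\Delta$.

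\hd{Outgoing functions.} If $H$ on $\R^4$ has spatially bounded support, put
\[
GH(t,x):=\frac1{4\pi}\int\frac{H(t-|x-y|,y)}{|x-y|}\,dy .
\]
No growth condition in $t$ is needed, because the values of $GH$ on a compact set depend only on $H$ on a compact set (Huygens' principle). For the same reason $PGH=GPH=H$, and $G$ is continuous on distributions supported in a fixed cylinder $\{|x|\le\rho\}$.

A smooth function $u$ on $M$ is \textbf{outgoing} if $u=GH$ for large $r$, with such a smooth $H$. Applying $GP$ to $\chi u-GH$ gives the equivalent condition
\begin{equation}\label{OG}
\chi u=GP(\chi u).
\end{equation}

\hd{Asymptotic regularity.} Following \cite[sec.\,III\,A]{FM97}, $u$ is \textbf{asymptotically regular} if $\chi u(t,\cdot)\in H^1(\R^3)$ and the limits
\[
u_\mp(s,\nu):=\lim_{r\to\infty}r\,u(s\mp r,r\nu),\qquad (s,\nu)\in\R\times S^2,
\]
exist and belong to $H^1(\R\times S^2)$. The function $u_-$ is the \textbf{datum on} $\mathcal I^-$.

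\hd{Friedman--Morris spacetimes.} Here $S=\R^3\#(S^2\times S^1)$ and the metric is flat at infinity. After cutting along the throat it reads $-N^2d\tilde t^{\,2}+h$, and $\tilde t$ jumps by $\tau$ across the cut. Choose a smooth function on the cut manifold which equals $1$ near the side with the larger $\tilde t$ and vanishes outside a collar of that side. Its differential $\theta$ is a smooth closed form on $S$. Subtracting $\tau$ times the function from $\tilde t$ gives a global coordinate $t$ with $d\tilde t=dt+\tau\theta$. So these spacetimes form a family $M_\tau$ as above.

\section{Supports of solutions on a time machine}\label{SUP}

\begin{stm}{Lemma}\label{REG}
Let $u$ be a distribution on an open subset of $M$ with $Pu$ smooth. Suppose that near each point all $\partial_t^ku$, $k\ge0$, lie in one Sobolev space $H^s$. Then $u$ is smooth. Each local $C^m$ norm of $u$ is bounded by finitely many local norms $\|\partial_t^ku\|_{H^s}$ and $\|Pu\|_{C^{m'}}$, uniformly under time translations.
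\end{stm}

\begin{proof}
The operator $P-2N^{-2}\partial_t^2$ is elliptic and commutes with $\partial_t$. It maps every $\partial_t^ku$ into $H^s_{\rm loc}$. Hence all $\partial_t^ku$ lie in $H^{s+2}_{\rm loc}$, with the usual estimates. Iterate.
\end{proof}

We use the unique continuation theorem of Tataru, Robbiano--Zuily and H\"ormander in the following special case.

\begin{stm}{Theorem}\label{UC} \emph{\cite{T95,RZ98,H97}}
Let $Q$ be a second order operator on an open subset of $\R_t\times\R^n_x$ with smooth coefficients independent of $t$. Let its principal symbol $q(x;\xi_0,\xi)$ be real, with $q(x;0,\xi)\ne0$ for $\xi\ne0$. Let $\Sigma$ be a smooth hypersurface which is non-characteristic at $p$. If a smooth solution of $Qu=0$ vanishes near $p$ on one side of $\Sigma$, then it vanishes near $p$.
\end{stm}

The general theorem requires pseudoconvexity on $\{\xi_0=0\}$. For a non-characteristic hypersurface and $Q$ as above this condition is void. The theorem applies to $P$, for which $q(x;0,\xi)=|\xi|^2$.

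For the rest of this section let $M$ be flat at infinity and let $I$ contain a negative loop. The set $I$ is connected and has finite diameter $D$ with respect to the length of curves in $I$. Put
\[
b:=\sup_I\,(|\theta|+1/N),\qquad C:=bD .
\]

\begin{stm}{Proposition}\label{SP}
Let $\psi$ be a distribution on $(T,\infty)\times I$ with $P\psi=0$. If $\psi$ vanishes for $t>T'$ with some $T'$, then it vanishes for $t>T+C$.
\end{stm}

\begin{proof}
Convolve $\psi$ in $t$ with a mollifier supported in $(-\delta,\delta)$. By (\ref{REG}) the result is a smooth solution on $(T+\delta,\infty)\times I$. As $\delta$ is arbitrary, we may assume that $\psi$ is smooth. For $x\in I$ put
\[
\sigma(x):=\sup\big(\{T\}\cup\{t:(t,x)\in\supp\psi\}\big).
\]
This function is bounded and upper semicontinuous.

(a) Let a smooth function $\varphi$ touch $\sigma$ from above at $x$. If $\sigma(x)>T$, then $(\sigma(x),x)\in\supp\psi$, while near this point $\psi$ vanishes for $t>\varphi$. By (\ref{UC}) the graph of $\varphi$ is characteristic there, so $|\theta+d\varphi|=1/N$ at $x$. If $\sigma(x)=T$, then $\varphi$ has a local minimum at $x$, so $d\varphi(x)=0$. In both cases $|d\varphi(x)|\le b$.

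(b) By (a) and (\ref{A2}), $\sigma$ is locally Lipschitz with $|d\sigma|\le b$ almost everywhere, and its graph over the open set $\{\sigma>T\}$ is achronal. By \eqref{OBS} this set is not all of $I$. So $\sigma$ takes the value $T$, and therefore $\sigma\le T+bD$ on $I$.
\end{proof}

The next step is the duality argument of Lax \cite{L56} and Malgrange \cite{M56}.

\begin{stm}{Corollary}\label{ABS}
Let $T\ge0$ and $F\in C_c^\infty(\{|t|>T+C\}\times I)$. Then $F$ is a limit in $C^\infty(M)$ of functions $P\varphi$ with $\varphi\in C_c^\infty(\{|t|>T\}\times I)$.
\end{stm}

\begin{proof}
A continuous functional on $C^\infty(M)$ is a compactly supported distribution $\psi$. If it annihilates all these $P\varphi$, then $P\psi=0$ on $\{|t|>T\}\times I$. By (\ref{SP}), $\psi=0$ on $\{t>T+C\}\times I$. Reversing $t$ replaces $\theta$ by $-\theta$, and the reversed loop is then negative. So $\psi=0$ on $\{t<-T-C\}\times I$ as well. Hence $\psi$ annihilates $F$. Apply the Hahn--Banach theorem.
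\end{proof}

\section{Outgoing solutions for almost every time shift}\label{OUT}

To remove the error left by (\ref{ABS}), we have to solve the inhomogeneous equation exactly. We make no assumption on trapped null geodesics. Instead, as in \cite{FM97}, we discard a null set of parameters. Here this is done by treating $\alpha^{-2}$ as a spectral parameter.

\begin{stm}{Theorem}\label{LAP} \emph{\cite[sec.\,6.1]{Y92}}
Let $B$ be self-adjoint on a separable Hilbert space $\mathfrak H$, and let $W$ be a Hilbert--Schmidt operator with values in $\mathfrak H$. Then for almost every $\beta\in\R$ the operators $W^*(B-\beta\mp i\varepsilon)^{-1}W$ converge in norm as $\varepsilon\downarrow0$.
\end{stm}

\begin{stm}{Proposition}\label{GR}
Let $M$ be flat at infinity. There is a null set $Z\subset(0,\infty)$ such that for $\alpha\notin Z$ there is a continuous linear map $\mathcal G:C_c^\infty(M_\alpha)\to C^\infty(M_\alpha)$ with
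\[
N^2P\,\mathcal Gf=\partial_t^2f,\qquad \mathcal Gf\text{ outgoing}.
\]
\end{stm}

\begin{proof}
(a) Use the coordinate $s=t/\alpha$ on $M_\alpha$ and put $\beta=\alpha^{-2}$. Let $L_\omega$, $\omega\in\R$, be the self-adjoint operator on $\mathcal K=L^2(S,N^{-2}\mu)$ given by the form
\[
\int|dv+i\omega\theta v|^2\,d\mu,\qquad v\in H^1(S).
\]
It does not depend on $\alpha$. On functions $e^{-i\omega s}v(x)$ the operator $N^2P$ acts as $L_\omega-\beta\omega^2$. Using the Fourier transformation in $s$, define on $\mathfrak H=L^2(\R;\mathcal K)$ the self-adjoint operator
\[
B:=\int^\oplus\omega^{-2}L_\omega\,d\omega .
\]
It commutes with the projections $\Pi_\pm$ onto $\pm\omega>0$.

(b) Exhaust $\R\times S$ by relatively compact open sets $O_j$. The embeddings $J_j:H_0^3(O_j)\to\mathfrak H$ are Hilbert--Schmidt, since the dimension is four. Let $Z$ consist of those $\alpha$ for which $\beta$ is exceptional in (\ref{LAP}) for one of the countably many operators $\Pi_\pm J_j$. For $\alpha\notin Z$ and $f\in C_c^\infty$ put
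\[
u_\varepsilon:=\sum_\pm(B-\beta\mp i\varepsilon)^{-1}\Pi_\pm f .
\]
Then $u_\varepsilon$ converges in $H^{-3}_{\rm loc}$ to some $u$, which depends continuously on $f$. Replacing $f$ by $\partial_s^kf$ replaces $u$ by $\partial_s^ku$. Moreover
\[
\varepsilon\|\Pi_\pm u_\varepsilon\|_{\mathfrak H}^2=\big|\operatorname{Im}\,(f,\Pi_\pm u_\varepsilon)_{\mathfrak H}\big|
\]
stays bounded as $\varepsilon\downarrow0$. Hence
\begin{equation}\label{HALF}
\|u_\varepsilon\|_{\mathfrak H}=O(\varepsilon^{-1/2}).
\end{equation}

(c) By construction
\[
N^2Pu_\varepsilon=-\partial_s^2f-i\varepsilon\,\partial_s^2(\Pi_+-\Pi_-)u_\varepsilon .
\]
By \eqref{HALF} the last term tends to zero as a distribution. So $N^2Pu=-\partial_s^2f$. By (\ref{REG}), $u$ is smooth and $f\mapsto u$ is continuous into $C^\infty$. Put $\mathcal Gf:=-\beta u$.

(d) It remains to show that $u$ is outgoing. For $\pm\omega>0$ put $k_\varepsilon=\omega\sqrt{\beta\pm i\varepsilon}$, so that $\operatorname{Im}k_\varepsilon>0$. On $\R^3$,
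\[
(-\Delta-k_\varepsilon^2)(\chi\hat u_\varepsilon)=\hat H_\varepsilon,\qquad H_\varepsilon:=-\chi\,\partial_s^2f-[\Delta,\chi]u_\varepsilon .
\]
Since $\chi\hat u_\varepsilon(\omega)\in L^2$, it is the convolution of $\hat H_\varepsilon(\omega)$ with $e^{ik_\varepsilon|x|}/(4\pi|x|)$. The kernel with $k_0=\omega\sqrt\beta$ in place of $k_\varepsilon$ is that of $G$. The two kernels differ by $O(\varepsilon|\omega|)$, uniformly in $x$.

The $H_\varepsilon$ are supported in a fixed cylinder, and by \eqref{HALF} they are $O(\varepsilon^{-1/2})$ in $L^2(\R;H^{-1}(\R^3))$. So the pairing of $\chi u_\varepsilon-GH_\varepsilon$ with a test function is $O(\varepsilon^{1/2})$. Finally $H_\varepsilon\to P(\chi u)$ as distributions. The continuity of $G$ gives \eqref{OG}.
\end{proof}

Nothing is claimed about $\mathcal Gf$ for large $|t|$. Huygens' principle allows us to cut that part off.

\begin{stm}{Corollary}\label{LOC}
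Let $\alpha\notin Z$ and $T>0$. To every $e\in C_c^\infty((-T,T)\times I)$ one can assign linearly $w\in C^\infty(M_\alpha)$ and $H\in C_c^\infty(\R^4)$ such that
\begin{itemize}
\item[\emph{(i)}] $Pw\in C_c^\infty(\R\times I)$, and $Pw=e$ for $|t|\le T$,
\item[\emph{(ii)}] $H$ is supported in $\{|x|\le R+2\}$, and $w=GH$ for $r\ge R+1$,
\item[\emph{(iii)}] if $e\to0$ in $C^\infty(M_\alpha)$, then $w\to0$ in $C^\infty(M_\alpha)$ and $H\to0$ in the Schwartz space $\mathcal S(\R^4)$.
\end{itemize}
\end{stm}

\begin{proof}
Fix $\eta\in C_c^\infty(\R)$ with $\eta(t)=1$ for $|t|\le T+2R+5$. Put
\[
f(t,x):=N^2\eta(t)\int_{-\infty}^t(t-t')\,e(t',x)\,dt',\qquad u:=\mathcal Gf .
\]
Then $Pu\in C_c^\infty(\R\times I)$, and $Pu=e$ for $|t|<T+1$. Define
\[
H:=\eta\,P(\chi u),\qquad w:=\eta\,(1-\chi^2)\,u+\chi\,GH .
\]
Property (ii) is clear. Property (iii) follows from the continuity of $\mathcal G$, because $f$ and $H$ are supported in fixed compact sets.

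For $|t|<T+1$ and $r<R+2$, the integral $GH$ involves only times at which $\eta=1$. There $GH=\chi u$ by \eqref{OG}, and so $w=u$. For $r>R+1$ one has $Pw=H=\eta Pu$. On $\R\times I$ the function $w$ vanishes for large $|t|$. Together these give (i).
\end{proof}

\section{Non-uniqueness for data on past null infinity}

We now alternate (\ref{ABS}) and (\ref{LOC}) so as to push a given source to $t=\pm\infty$. The exhaustion is of Mittag-Leffler type, as in \cite{M56}.

\begin{stm}{Theorem}\label{MAIN}
Let $M$ be flat at infinity and let $Z$ be the null set from \emph{(\ref{GR})}. Let $\alpha\notin Z$ be such that $M_\alpha$ contains a CTC, and take $R$ so large that $I$ contains a negative loop. Let $H_*\in C_c^\infty(\R\times\{|x|<R\})$.

Then every neighbourhood of $H_*$ in $\mathcal S(\R^4)$ contains a function $H$, supported in $\{|x|\le R+2\}$, for which there is $u\in C^\infty(M_\alpha)$ with
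\[
\Box u=0\ \text{ on }M_\alpha,\qquad u=GH\ \text{ for }r\ge R+2 .
\]
\end{stm}

\begin{proof}
Let $C$ be the constant of sec.\,\ref{SUP} for $M_\alpha$. Put $u_0:=\chi\,GH_*$. By Huygens' principle $Pu_0\in C_c^\infty(\R\times I)$. After a shift of the origin of time, $Pu_0$ is supported in $\{t>C\}$. Fix $\delta>0$ and complete translation invariant metrics on $C^\infty(M_\alpha)$ and $\mathcal S(\R^4)$.

Suppose that a smooth $u_j$ has been constructed with
\begin{equation}\label{IND}
Pu_j\in C_c^\infty(\{|t|>j+C\}\times I).
\end{equation}
Put $T=j+C+3$. Fix $\zeta\in C_c^\infty((-T,T))$ with $\zeta(t)=1$ for $|t|\le T-1$. By (\ref{ABS}) there is $\varphi_j\in C_c^\infty(\{|t|>j\}\times I)$ for which
\[
e_j:=\zeta\,(Pu_j-P\varphi_j)
\]
is as small in $C^\infty(M_\alpha)$ as we wish. Let $w_j,H_j$ be assigned to $e_j$ by (\ref{LOC}). By (\ref{LOC})(iii) we can choose $\varphi_j$ so that both have distance less than $2^{-j-1}\delta$ from $0$. Put
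\[
u_{j+1}:=u_j-\varphi_j-w_j .
\]
By (\ref{LOC})(i), $Pu_{j+1}$ lies in $C_c^\infty(\R\times I)$ and vanishes for $|t|\le j+C+2$. So \eqref{IND} holds for $j+1$.

The sum $\sum_j\varphi_j$ is locally finite, and $\sum_jw_j$ converges in $C^\infty(M_\alpha)$. Hence $u_j$ converges in $C^\infty(M_\alpha)$ to some $u$, and $Pu=0$ by \eqref{IND}. The series $H:=H_*-\sum_jH_j$ converges in $\mathcal S(\R^4)$, and $H$ has distance at most $\delta$ from $H_*$. For $r\ge R+2$ all $\varphi_j$ vanish, so that $u=GH$ there.
\end{proof}

\begin{stm}{Corollary}\label{FM}
For $\alpha$ as in \emph{(\ref{MAIN})}, the smooth asymptotically regular solutions of $\Box u=0$ on $M_\alpha$ with $u_-=0$ form an infinite-dimensional space. In particular, this holds for the Friedman--Morris spacetimes for almost every $\tau$ for which there is a CTC.
\end{stm}

\begin{proof}
Let $u,H$ be as in (\ref{MAIN}). For large $r$ and every $k$, the function $u$ and each of its derivatives is $O\big(r^{-1}(1+|t-r|)^{-k}\big)$. So $\chi u(t,\cdot)$ and $\chi\,\partial_tu(t,\cdot)$ are Schwartz functions, and $u_-=0$. Moreover
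\[
u_+(s,\nu)=\mathcal RH(s,\nu):=\frac1{4\pi}\int H(s+\nu\cdot y,y)\,dy
\]
is smooth and rapidly decreasing with all derivatives. Hence $u$ is asymptotically regular.

By (\ref{MAIN}), the uniform closure of the span of these $u_+$ contains $\mathcal RH_*$ for every $H_*$. If $0\le H_*\ne0$, then $\mathcal RH_*$ is nonzero and compactly supported. Its time translates span an infinite-dimensional space.
\end{proof}

Combine this with the existence theorem of \cite{FM97}. For almost every $\tau$ with CTCs, each datum admitted there is attained by infinitely many smooth asymptotically regular solutions. So $\mathcal I^-$ is not a generalized Cauchy surface.

\section{Behaviour in time}

\subsection{Uniqueness under polynomial growth}

The following result needs neither a null set nor a causality condition. Its core is the Rellich argument of \cite[Lemma 3]{FM97}.

\begin{stm}{Theorem}\label{TEMP}
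Let $M$ be flat at infinity and let $u$ be an outgoing solution of $\Box u=0$. If $\sup_K|u(t,\cdot)|$ grows at most polynomially in $|t|$ for every compact $K\subset S$, then $u=0$.
\end{stm}

\begin{proof}
Convolving in $t$ with a test function and using (\ref{REG}), we may assume that $\|u(t,\cdot)\|_{H^2(I)}$ is polynomially bounded. Let $G_\omega$ be convolution with $e^{i\omega|x|}/(4\pi|x|)$, and regard $L_\omega$ from (\ref{GR}) as a differential operator. For $\omega\in\R$ define
\begin{gather*}
A_\omega:H^2(I)\to L^2(I)\oplus H^2(\{|x|<R+2\}),\\
A_\omega v:=\big((L_\omega-\omega^2)v,\ \chi v+G_\omega[\Delta,\chi]v\big).
\end{gather*}
This is a smooth family of bounded operators. By \eqref{OG} the Fourier transform of $u$, an $H^2(I)$-valued distribution in $\omega$, satisfies $A_\omega\hat u=0$.

Each $A_\omega$ is injective. Indeed, if $A_\omega v=0$, then $v$ extends by $-G_\omega[\Delta,\chi]v$ to a solution of $(L_\omega-\omega^2)v=0$ on $S$. For $\omega=0$ it tends to zero at infinity and vanishes by the maximum principle. For $\omega\ne0$ it satisfies Sommerfeld's condition, and Green's formula gives $\operatorname{Im}\int_{r=\rho}\bar v\,\partial_rv=0$ for large $\rho$. By Rellich's theorem $v$ vanishes for large $r$. By elliptic unique continuation $v=0$.

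Interior elliptic estimates and the second component of $A_\omega$ give
\[
\|v\|_{H^2(I)}\le c_\omega\big(\|A_\omega v\|+\|v\|_{H^1(I)}\big).
\]
Since $H^2(I)\subset H^1(I)$ is compact and $A_\omega$ is injective, $A_\omega$ is bounded below. So $(A_\omega^*A_\omega)^{-1}A_\omega^*$ is a smooth family of left inverses, and $\hat u=0$. Thus $u=0$ on $\R\times I$, and everywhere by \eqref{OG}.
\end{proof}

Hence the nonzero solutions from (\ref{MAIN}) are not polynomially bounded on $\R\times I$, although they decrease rapidly in time at every point outside.

\subsection{Growing modes}\label{GM}

Now let $n\ge1$ be arbitrary, and let $V\ge0$ be a smooth function on $S$, for instance a squared mass. Put
\[
\E(f):=\int\big(|df|^2+V|f|^2\big)\,d\mu .
\]
Flatness at infinity is replaced by two weaker conditions.
\begin{itemize}
\item[(E)] There are a compact $K_0\subset S$ and $\kappa\in[0,1)$ with $|\theta|\le\kappa/N$ outside $K_0$.
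\item[(T)] For every compact $K\subset S$ there is $c_K$ with $\int_K|f|^2d\mu\le c_K\,\E(f)$ for all $f\in C_c^\infty(S)$.
\end{itemize}
Condition (E) says that the slices are uniformly spacelike near infinity. By the inequalities of Poincar\'e and Hardy, (T) holds if $V\not\equiv0$, or if $n\ge3$ and there is an asymptotically flat end.

Let $\mathcal H$ be the completion of $C_c^\infty(S)$ in the norm $\|f\|^2=\E(f)+\int N^{-2}|f|^2d\mu$. A \textbf{growing mode} is a solution $u=e^{zt}f$ of $Pu=0$ with $\operatorname{Re}z>0$ and $0\ne f\in\mathcal H$. Write $P(e^{zt}f)=e^{zt}P_zf$. The elliptic operator $P_z$ belongs to the bilinear form
\[
q_z(f,\varphi)=\int\Big(\langle df-z\theta f,\;d\varphi+z\theta\varphi\rangle+(z^2N^{-2}+V)f\varphi\Big)\,d\mu ,
\]
which is bounded on $\mathcal H$ by (E).

The next lemma uses the logarithmic transformation familiar from small noise asymptotics \cite{EI85}.

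\begin{stm}{Lemma}\label{NOS}
Let $\Omega\subset S$ be open and connected and contain a negative loop. Then for all large $\lambda>0$ there is no smooth $f>0$ on $\Omega$ with $P_\lambda f\ge0$.
\end{stm}

\begin{proof}
Suppose that such functions exist for a sequence $\lambda\to\infty$. Put $\sigma_\lambda=-\lambda^{-1}\log f$ and $X=\theta+d\sigma_\lambda$. Then
\[
0\le\frac{P_\lambda f}{\lambda^2f}=\lambda^{-1}\dv X-|X|^2+N^{-2}+\lambda^{-2}V .
\]
Multiply by $\eta^2$ with real $\eta\in C_c^\infty(\Omega)$ and integrate by parts. Using $2|\eta\langle d\eta,X\rangle|\le\eta^2|X|^2+|d\eta|^2$ we get
\[
(1-\lambda^{-1})\int\eta^2|X|^2d\mu\le\int\eta^2(N^{-2}+\lambda^{-2}V)\,d\mu+\lambda^{-1}\int|d\eta|^2d\mu .
\]
After adding constants, a subsequence of $(\sigma_\lambda)$ therefore converges weakly in $H^1_{\rm loc}(\Omega)$ to some $\sigma$. By lower semicontinuity $\int\eta^2|\theta+d\sigma|^2d\mu\le\int\eta^2N^{-2}d\mu$ for all $\eta$. So $|\theta+d\sigma|\le1/N$ almost everywhere, and $\sigma$ is locally Lipschitz. This contradicts \eqref{OBS}.
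\end{proof}

\begin{stm}{Theorem}\label{MODE}
Assume \emph{(E)} and \emph{(T)}. Then a growing mode exists if and only if $M$ contains a CTC. In that case there is a growing mode with $z>0$ and $f>0$.
\end{stm}

\begin{proof}
(a) Suppose that there is no negative loop. Put
\[
\sigma(y):=\inf\{\ell[c]:c\text{ ends at }y\}\le0 .
\]
We claim that $\sigma$ is bounded. There is $\ell_0\ge0$ such that every point of $K_0$ can be joined to every other one by a curve with $\ell\le\ell_0$. Closing up to a loop shows that $\ell\ge-\ell_0$ for every curve with both ends in $K_0$. By (E), the parts of a curve before its first and after its last visit to $K_0$ contribute nonnegatively, and so does a curve that misses $K_0$. Hence $\sigma\ge-\ell_0$.

By definition $\sigma(y)\le\sigma(x)+\ell[c]$ for every curve $c$ from $x$ to $y$. So $\sigma$ is locally Lipschitz, and $\theta':=\theta+d\sigma$ satisfies $|\theta'|\le1/N$ almost everywhere. In particular $N|d\sigma|$ is bounded, so that multiplication by $e^{z\sigma}$ preserves $\mathcal H$.

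Let $e^{zt}f$ be a growing mode and put $v=e^{z\sigma}f$. Then
\[
0=q_z(f,e^{z\sigma}\bar v)=\E(v)+z^2\!\int(N^{-2}-|\theta'|^2)|v|^2d\mu+2iz\operatorname{Im}\!\int\bar v\,\langle\theta',dv\rangle\,d\mu .
\]
Multiply by $\bar z$, take the real part and divide by $\operatorname{Re}z$. This gives
\[
\E(v)+|z|^2\int(N^{-2}-|\theta'|^2)|v|^2d\mu=0 .
\]
Up to a factor, the left side is the energy flux through the achronal graph of $\sigma$. Both terms are nonnegative. So $\E(v)=0$, and $v=0$ by (T), a contradiction.

(b) Suppose that there is a negative loop. Exhaust $S$ by connected, relatively compact open sets $\Omega_j$ with smooth boundary, with the loop in $\Omega_1$. If $S$ is compact, take $\Omega_j=S$.

For real $\lambda$ the operator $P_\lambda$ has real coefficients. By the Krein--Rutman theorem, its Dirichlet eigenvalue of least real part on $\Omega_j$ is real and simple and has a positive eigenfunction, see \cite[ch.\,3]{P95}. Denote it by $E_j(\lambda)$. It is continuous in $\lambda$ by analytic perturbation theory.

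By (T), $E_j(0)>0$. By (\ref{NOS}) applied to $\Omega_1$, there is $\lambda_0>0$ with $E_j(\lambda_0)<0$ for all $j$. Hence there are $\lambda_j\in(0,\lambda_0)$ and positive $f_j\in H^1_0(\Omega_j)$ with $P_{\lambda_j}f_j=0$. Extend $f_j$ by zero and normalize $\|f_j\|=1$.

(c) From $q_{\lambda_j}(f_j,f_j)=0$ and (E) we get
\begin{equation}\label{CO}
\E(f_j)+\lambda_j^2(1-\kappa^2)\int N^{-2}f_j^2\,d\mu\le\lambda_j^2\int_{K_0}|\theta|^2f_j^2\,d\mu .
\end{equation}
By (T) the right side is at most $c\,\lambda_j^2\E(f_j)$, and $\E(f_j)>0$. So $\lambda_j^2\ge1/c$. The left side of \eqref{CO} is then bounded away from zero, and hence so is $\int_{K_0}f_j^2\,d\mu$.

Pass to a subsequence with $\lambda_j\to\lambda>0$ and $f_j\to f$ weakly in $\mathcal H$. The convergence is strong in $L^2_{\rm loc}$, so $0\le f\ne0$. In the limit $q_\lambda(f,\varphi)=0$ for all $\varphi\in C_c^\infty(S)$. Thus $f$ is a smooth solution of $P_\lambda f=0$, and $f>0$ by Harnack's inequality.
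\end{proof}

Condition (T) cannot be dropped. Take $S=\R/2\pi\mathbb Z$ with $h=dx^2$, $N=1$, $\theta=2\,dx$ and $V=0$. There is a CTC, but $e^{zt+ikx}$ is a solution only for $z=ik$ and $z=ik/3$.

\begin{stm}{Corollary}\label{EXP}
Let $M$ be flat at infinity and contain a CTC. Then $\Box u=0$ has a positive outgoing solution $u=e^{\lambda t}f$ with $\lambda>0$ and $u_-=0$. So in \emph{(\ref{TEMP})} polynomial growth cannot be replaced by exponential growth.
\end{stm}

\begin{proof}
Take the mode from (\ref{MODE}). The function $\varrho=(\lambda^2-\Delta)(\chi f)$ has compact support, and $\chi f\in L^2(\R^3)$. So $\chi f$ is the convolution of $\varrho$ with $e^{-\lambda|x|}/(4\pi|x|)$. This means $\chi u=G(e^{\lambda t}\varrho)$. It also gives $f=O(e^{-\lambda r})$, whence $u_-=0$.
\end{proof}

\section{Related developments and outlook}

Theorem (\ref{MODE}) proves the link between CTCs and growing modes proposed in \cite{PAM09,DGR11,RV15} for the scalar field, whenever the Killing field is timelike and (E), (T) hold. It does not cover the singular examples of those papers, nor ergoregions. As in \cite{DGR11}, instability is meant in the sense of modes, since there is no evolution from a spacelike slice.

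Theorem (\ref{MAIN}) applies also to the axisymmetric metrics of \cite{B02}, for almost every scaling of $\theta$ that gives CTCs. There too, uniqueness among smooth solutions requires a condition on the field near the time machine.

Several points are left open. We do not know whether the null set $Z$ can be removed from (\ref{MAIN}). For $\alpha\in Z$ we have only the solution (\ref{EXP}), which is not asymptotically regular at $\mathcal I^+$. The construction in (\ref{MAIN}) gives no control on $\R\times I$ in either direction of time, so it does not decide whether the solutions can also be made to decay there as $t\to-\infty$. We have not treated Maxwell and spinor fields. Finally, the separate conjectures in \cite[sec.\,V]{F04} concern CTCs confined to a compact region of spacetime, and our results do not bear on them.

\appendix
\section{Results on Lipschitz graphs}

Both lemmas are standard in the theory of viscosity solutions. We include the proofs.

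\begin{stm}{Lemma}\label{A1}
Let $\sigma$ be locally Lipschitz on an open set $\Omega\subset S$, with $|\theta+d\sigma|\le1/N$ almost everywhere. Then $\sigma(y)-\sigma(x)\le\ell[c]$ for every piecewise smooth curve $c$ in $\Omega$ from $x$ to $y$.
\end{stm}

\begin{proof}
After subdividing, $c$ lies in a chart. Almost everywhere $d\sigma(v)\le|v|/N-\theta(v)$ for all vectors $v$, and the right side is continuous on the tangent bundle. So the mollifications $\sigma_\delta$ of $\sigma$ in the chart satisfy $d\sigma_\delta(\dot c)\le|\dot c|/N-\theta(\dot c)+o(1)$, uniformly along $c$. Integrate and let $\delta\to0$.
\end{proof}

A function $\varphi$ \textbf{touches} $\sigma$ \textbf{from above} at $x$ if $\varphi(x)=\sigma(x)$ and $\varphi\ge\sigma$ near $x$.

\begin{stm}{Lemma}\label{A2}
Let $\sigma$ be bounded and upper semicontinuous on an open subset of $S$. Suppose that $|d\varphi(x)|\le b$ whenever a smooth $\varphi$ touches $\sigma$ from above at $x$. Then $\sigma$ is locally Lipschitz. If $\sigma$ is differentiable at $x$, then $d\sigma(x)=\lim_kd\varphi_k(x_k)$ for suitable smooth $\varphi_k$ touching $\sigma$ from above at points $x_k\to x$.
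\end{stm}

\begin{proof}
Work in a closed coordinate ball of radius $3\rho$ with the Euclidean norm. There the hypothesis holds with some constant $b'$. Choose $b''>b'$ with $b''\rho>\sup\sigma-\inf\sigma$.

Let $x$ lie in the concentric ball of radius $\rho$. The function $\sigma(y)-b''|y-x|$ attains its maximum on $\{|y-x|\le2\rho\}$. The maximum is not on the boundary, by the choice of $b''$. It is not at an interior point $y\ne x$, by the hypothesis. Hence $\sigma(y)\le\sigma(x)+b''|y-x|$. Exchanging $x$ and $y$ gives the Lipschitz bound on the ball of radius $\rho$.

Now let $p=d\sigma(x)$ exist and let $\varepsilon>0$. For small $\delta$ the function
\[
\sigma(y)-p\cdot(y-x)-\varepsilon|y-x|^2/\delta
\]
is less than $\sigma(x)$ on the sphere $|y-x|=\delta$. So it has a maximum inside. At that point a quadratic polynomial touches $\sigma$ from above, and its differential is within $2\varepsilon$ of $p$.
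\end{proof}

\end{document}
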